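\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\UConf}{\mathit{UConf}}
\newcommand{\Cone}{\mathit{Cone}}
\newcommand{\add}{\mathit{add}}
\newcommand{\into}{\hookrightarrow}

\title[Half-edge deletion in configuration spaces of graphs]
{Half-edge deletion in configuration spaces of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Agarwal, Banks, Gadish and Miyata on
half-edge deletion in configuration spaces of graphs, and of the resulting long
exact sequence in generalized cohomology. The configuration space is cut into
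two closed pieces. One is the product of a star with a configuration space of
one fewer point. The other slides into the configuration space of the smaller
graph by a translation. The cofiber, the boundary map and their naturality can
then be read off from the star.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph, with loops and multiple edges allowed, and let
$n\geq 1$. The ordered and unordered configuration spaces of $n$ particles on
$\Gamma$ are
\[
\Conf_n(\Gamma)=\{x\in\Gamma^n \mid x_i\neq x_j \text{ for } i\neq j\},
\qquad
\UConf_n(\Gamma)=\Conf_n(\Gamma)/S_n .
\]
Given a set $H$ of half-edges at a vertex $v$, regarded as short open segments,
write $\iota_H$ for the map of configuration spaces induced by
$\Gamma\setminus\cup H\into\Gamma$.

Agarwal--Banks--Gadish--Miyata \cite{ABGM} identified the mapping cone of
$\iota_H$ and its boundary map, and deduced a long exact sequence. This note
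proves these results, in both the ordered and the unordered case, from two
observations:
\begin{itemize}
\item Let one particle move along $H$, going at most half as far from $v$ as
any other particle. The configurations so obtained form a closed subspace that
is exactly a product with a star.
\item In the rest of the configuration space no particle can reach $v$ along
$H$. Translating all particles off $H$ at unit speed, which tears the graph at
$v$, is therefore continuous there.
\end{itemize}

\begin{remark}[Functoriality]
Coordinates are used only to verify that a certain map induces an equivalence
of cones. The map itself just adds a particle to a configuration, so it
commutes with embeddings and with relabeling.
\end{remark}

\subsection{Application: the LES in generalized cohomology}
Up to homotopy, configurations in $\Gamma\setminus\{v\}$ may be assumed to
avoid the closure of $\cup H$ (Lemma \ref{lem:translate}). To such a
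configuration, $\add_v$ adds a particle at $v$, and $\add_h$ adds one at the
far end of $h\in H$, where it is the closest particle to $v$ in that direction.

\begin{theorem}[{\cite[\S1.1]{ABGM}}]\label{thm:LES}
Let $H$ be any set of half-edges at a vertex $v$ of $\Gamma$, and let $E$ be a
generalized cohomology theory. There is a long exact sequence
\begin{multline*}
\cdots\to E^i(\UConf_n(\Gamma\setminus\cup H))
\xrightarrow{(\add_v^*-\add_h^*)_{h}}
\bigoplus_{h\in H}E^i(\UConf_{n-1}(\Gamma\setminus\{v\}))\\
\to E^{i+1}(\UConf_n(\Gamma))
\xrightarrow{\iota_H^*}E^{i+1}(\UConf_n(\Gamma\setminus\cup H))\to\cdots
\end{multline*}
that respects cohomology operations and is natural for graph embeddings and
automorphisms. There are corresponding sequences in $E$-homology and,
$S_n$-equivariantly, for ordered configurations.
\end{theorem}

\begin{remark}[The original proof]
The argument of \cite{ABGM} first deforms the whole configuration space, by a
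power map whose exponent depends on the configuration, until at most one
particle lies in a fixed ball about $v$. It then analyzes a quotient of this
model. Finally, it computes the boundary map by constructing an equivalence, in
three pieces, from the quotient back to the cone. Here the configuration space
is decomposed as it stands, the deformation is a translation independent of the
configuration, and the boundary map is computed in a finite graph.
\end{remark}

\begin{remark}[Earlier work]
The sequence in ordinary homology for deleting all half-edges at $v$ is due to
An--Drummond-Cole--Knudsen \cite{ADK1,ADK2}. The principle that only the
particle nearest to a vertex matters goes back to \'Swi\k{a}tkowski \cite{Sw}.
Randal-Williams \cite[\S6]{RW} splits off the unique particle closest to a
point of a manifold to obtain a cofiber sequence, and Lemma \ref{lem:cut} is a
closed version of that splitting, restricted to the directions in $H$. The
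translation is the collar shift familiar from stabilization maps. Related
decompositions appear in An \cite[Proposition 3.1]{An}, at a point of a
simplicial complex, and in Berlyne \cite[Theorem 3.5]{Be} and An--Oh
\cite[proof of Theorem 3.16]{AO}, for discretized configuration spaces. None of
these results is used below.
\end{remark}

\begin{remark}[Scope]
The paper \cite{ABGM} also constructs contraction maps and states a finite
generation theorem over the graph minor category. These are separate from the
deletion theorem and we do not reprove them. The argument given there for
finite generation invokes a Noetherian property of that category which Ai--Shi
\cite{AS} have since disproved.
\end{remark}

\section{Key Lemmas}

Realize each $h\in H$ as an open segment of its edge, running from $v$ to an
interior point $v_h$, so that the closures $\bar h$ meet only at
$v$.\footnote{Literal halves of edges, as in \cite{ABGM}, qualify unless $H$
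contains both halves of a loop. In that case they must be shortened for the
theorem to hold, since otherwise only a point of the open loop would remain.}
Put
\[
\Gamma'=\Gamma\setminus\cup H,\qquad
T=\{v\}\cup\bigcup_{h\in H}\bar h,\qquad
T_0=\{v\}\cup\{v_h\mid h\in H\}.
\]
Thus $T$ is a star with vertex set $T_0=T\cap\Gamma'$. Abbreviate
\begin{align*}
X&=\UConf_n(\Gamma), & Y&=\UConf_{n-1}(\Gamma\setminus\{v\}),\\
X'&=\UConf_n(\Gamma'), & Y'&=\UConf_{n-1}(\Gamma\setminus T),
\end{align*}
and write $y+p$ and $x-p$ for adding and removing a particle $p$.

The ordered case is treated at the same time. There $X$ and $X'$ are the
ordered spaces, the $n-1$ particles of a point of $Y$ or $Y'$ carry distinct
labels from $\{1,\dots,n\}$, and an added particle receives the unused label.
So $Y=S_n\times_{S_{n-1}}\Conf_{n-1}(\Gamma\setminus\{v\})$, and every map and
homotopy below is $S_n$-equivariant.

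For all half-edges $h$ at $v$, whether in $H$ or not, choose pairwise disjoint
open initial segments of the corresponding edges. Parametrize them by
$r\mapsto h(r)$, $0<r<\infty$, with $h(0)=v$, arranging that for $h\in H$ the
deleted part is $0<r<1$. Set $|v|=0$, $|h(r)|=r$, and $|p|=\infty$ at all other
points. This is a continuous function $\Gamma\to[0,\infty]$. Points of $T$ are
rescaled by $\lambda\cdot h(r)=h(\lambda r)$ and $\lambda\cdot v=v$.

For a configuration $y$ let
\[
\rho(y)=\min\bigl(\{1\}\cup\{\,|q|/2 : q\in y\,\}\bigr).
\]
This is continuous in $y$, and positive exactly when $v\notin y$. Define
\begin{align*}
B&=\{x\in X : |p|\geq\rho(x-p)\text{ for every particle $p$ of $x$ in }\cup H\},\\
C&=\{x\in X : |p|\leq\rho(x-p)\text{ for some particle $p$ of $x$ in }T\}.
\end{align*}
Then $X=B\cup C$ and $X'\subseteq B$. Both $B$ and $C$ are closed, because
$\cup H$ is open and $T$ is closed in $\Gamma$.

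\begin{lemma}\label{lem:cut}
The formula $\alpha(s,y)=y+\rho(y)\cdot s$ defines a homeomorphism of pairs
\[
\alpha:(T\times Y,\;T_0\times Y)\to(C,\;B\cap C).
\]
Hence $X$ is obtained from $B$ by attaching $T\times Y$ along $T_0\times Y$.
\end{lemma}

\begin{proof}
The added particle is strictly closer to $v$ than those of $y$, so $\alpha$ is
a well-defined map to $C$. Conversely, let $p$ be a particle witnessing
$x\in C$. Every other particle $q$ satisfies $|q|\geq 2|p|$ and $q\neq p$,
hence $|q|>|p|$. So $x-p\in Y$, and $p$ is the unique particle closest to $v$,
which varies continuously with $x\in C$. Therefore
\[
x\mapsto\bigl(\rho(x-p)^{-1}\cdot p,\;x-p\bigr)
\]
is a continuous inverse to $\alpha$. By uniqueness of $p$, only the added
particle of $\alpha(s,y)$ can violate the condition defining $B$, and it does
so exactly when $0<|s|<1$. The last assertion holds because $B$ and $C$ form a
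closed cover of $X$.
\end{proof}

\begin{lemma}\label{lem:translate}
The inclusions $Y'\into Y$ and $X'\into B$ are homotopy equivalences.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$ define an injection $\varphi_t:\Gamma\to\Gamma$ by
\[
\varphi_t(h(r))=h(r+t)\qquad(h\in H,\ r>0),
\]
fixing all other points, including $v$. It is jointly continuous on
$(\Gamma\setminus\{v\})\times[0,1]$ and on $\Gamma'\times[0,1]$. Applied to all
particles, it gives a homotopy of $Y$ that starts at the identity, preserves
$Y'$, and ends in $Y'$. Thus $\varphi_1$ is a homotopy inverse to $Y'\into Y$.
The same reasoning applies to $X'\into B$ once we check two points.

\emph{The homotopy preserves $B$.} Let $p$ be a particle of $x\in B$ with
$\varphi_t(p)\in\cup H$. Then $p\in\cup H$, and as no particle moves by more
than $t$,
\[
|\varphi_t(p)|=|p|+t\geq\rho(x-p)+t\geq\rho(\varphi_t(x-p)).
\]

\emph{The homotopy is continuous on $B\times[0,1]$.} Only a particle $p=v$ of
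$x\in B$ needs attention. It satisfies $|p|<\rho(x-p)$, and this inequality
persists near $x$. So in all nearby configurations of $B$ this particle lies in
$\Gamma'$, where $\varphi$ is continuous.
\end{proof}

\section{Deletion}\label{sec:deletion}

For $A\subseteq W$ let $\Cone(W,A)$ be the mapping cone of the inclusion, based
at the cone point. Collapsing $W$ to the basepoint gives the boundary map
$\Cone(W,A)\to\tilde\Sigma A_+$, which is natural for maps of pairs. We use
three standard facts \cite[Chapters 4--5]{tD}, which hold equivariantly with
the same proofs. A map of pairs that is a homotopy equivalence on both terms
induces a homotopy equivalence of cones. A pushout of a cofibration is a
cofibration. For a cofibration, $\Cone(W,A)\to W/A$ is a homotopy equivalence.

\begin{theorem}\label{thm:cone}
The map of pairs
\[
\mu:(T\times Y',\;T_0\times Y')\to(X,X'),\qquad \mu(s,y)=y+s,
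\]
induces a homotopy equivalence of cones. Consequently
\[
\Cone(\iota_H)\simeq\bigvee_{h\in H}\tilde\Sigma Y'_+
\simeq\bigvee_{h\in H}\tilde\Sigma Y_+ .
\]
In the ordered case these equivalences are $S_n$-equivariant, and the last
space is induced from the $S_{n-1}$-space
$\bigvee_{h\in H}\tilde\Sigma\Conf_{n-1}(\Gamma\setminus\{v\})_+$.
\end{theorem}

\begin{proof}
The square
\[
\begin{tikzcd}
(T\times Y',\;T_0\times Y')\arrow[r,"\mu"]\arrow[d,hook] & (X,X')\arrow[d,hook]\\
(T\times Y,\;T_0\times Y)\arrow[r,"\alpha"] & (X,B)
\end{tikzcd}
\]
commutes up to the homotopy $y+\lambda\cdot s$, with $\lambda$ going linearly
from $\rho(y)$ to $1$. This is a homotopy of pairs: $y$ avoids $T$, and for
$s\in T_0$ either $\lambda\cdot s=v$ or $|\lambda\cdot s|\geq\rho(y)$. The
vertical maps induce equivalences of cones by Lemma \ref{lem:translate}. So
does $\alpha$, since by Lemma \ref{lem:cut} its source and target are
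cofibrations with the same quotient. Hence so does $\mu$.

The cone of the source of $\mu$ is $K\wedge Y'_+$, where $K=\Cone(T,T_0)$. This
$K$ is a graph: it consists of $T$ and an edge $c_w$ from the cone point to
each $w\in T_0$. As $T\cup c_v$ is a spanning tree, the loops
\[
\ell_h=c_v\cdot\bar h\cdot c_{v_h}^{-1}\qquad(h\in H)
\]
give a based homotopy equivalence $\bigvee_{h\in H}S^1\to K$. Now smash with
$Y'_+$.
\end{proof}

The same loops determine the boundary map. We orient the suspension coordinate
from the cone point towards the base.

\begin{proposition}\label{prop:boundary}
On the summand $\tilde\Sigma Y'_+$ indexed by $h$, the boundary map
$\Cone(\iota_H)\to\tilde\Sigma X'_+$ is homotopic to
$\tilde\Sigma\add_v-\tilde\Sigma\add_h$.
\end{proposition}

\begin{proof}
The boundary map of $(T,T_0)$ collapses $T$, and so sends $\ell_h$ to
$c_v\cdot c_{v_h}^{-1}$. Smash with $Y'_+$ and use naturality with respect to
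$\mu$, noting that $\mu(v,-)=\add_v$ and $\mu(v_h,-)=\add_h$.
\end{proof}

\section{Application: Generalized (co)homology theories}

\begin{proof}[Proof of Theorem \ref{thm:LES}]
By \S\ref{sec:deletion}, the Puppe sequence of $\iota_H$ is
\[
X'_+\xrightarrow{\iota_H}X_+\longrightarrow
\bigvee_{h\in H}\tilde\Sigma Y'_+
\xrightarrow{(\tilde\Sigma\add_v-\tilde\Sigma\add_h)_h}
\tilde\Sigma X'_+\longrightarrow\tilde\Sigma X_+\longrightarrow\cdots .
\]
Applying reduced $E$-cohomology or $E$-homology, and using $Y'\simeq Y$, gives
the exact sequences. In the ordered case this is a cofiber sequence of
$S_n$-spaces, which gives the equivariant versions.

All arrows are induced by maps of spaces, so they commute with cohomology
operations. As usual, an unstable operation, such as an Adams operation, acts
on the suspended terms as it does on the reduced cohomology of the suspension.

For naturality, let $f:\Gamma_1\to\Gamma_2$ be any topological embedding that
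respects the deletion data: $f(v_1)=v_2$, each member of $H_1$ maps onto a
member of $H_2$, and the preimage of the star of $H_2$ is the star of $H_1$.
This includes automorphisms, as well as inclusions of subgraphs in which $H_1$
consists of the members of $H_2$ lying in $\Gamma_1$. Then $f$ induces maps of
all the spaces $X,X',Y,Y',T,T_0$. These commute with the inclusions and with
$\mu$, and they carry $\ell_h$ to $\ell_{f(h)}$ up to reparametrization. So $f$
induces a map of the sequences above, which takes the summand indexed by $h$ to
the one indexed by $f(h)$ through the induced map of configuration spaces.
\end{proof}

\end{document}
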